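\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqq}{\mathbb{F}_{q^2}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\wco}{\widetilde{\mathcal{O}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
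\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Wavefront sets of finite unitary groups by positivity]{Wavefront sets and descents for finite unitary groups: a proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For large $q$, Peng and Wang computed the descent index of every irreducible representation $\pi$ of $\UU_n(\Fq)$. They proved that it gives the wavefront set of $\pi$, and that $\pi$ occurs exactly once in the corresponding generalized Gelfand-Graev representation. We give a short proof of their theorem, valid for every odd $q$. The branching law behind it is deduced from the Deligne-Lusztig character formula, a comparison of degrees, and the fact that multiplicities are nonnegative. The proof uses no theta correspondence, no formula for Green functions and no character sheaves.
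\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\Fq$ of odd characteristic and an algebraic closure $\overline{\mathbb F}_q$. We write $\UU_n=\UU_n(\Fq)$ for the isometry group of an $n$-dimensional Hermitian space over $\Fqq$. Representations are complex and are identified with their characters, and $\langle\ ,\ \rangle$ is the inner product of class functions. A partition $\lambda$ of $n$ determines a geometric nilpotent orbit $\wco_\lambda$, whose rational points form one orbit $\co_\lambda$. The closure order on orbits is the dominance order $\le$ on partitions.

Kawanaka \cite{K} attached to $\co_\lambda$ a generalized Gelfand-Graev representation (GGGR) $\Gamma_\lambda$. The multiplicity space of $\pi\in\Irr(\UU_n)$ in $\Gamma_\lambda$ is the generalized Whittaker model $\Wh_\lambda(\pi)$. One calls $\wco_\lambda$ the \emph{wavefront set} of $\pi$ if
\begin{itemize}
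\item[] (WF1) $\Wh_\lambda(\pi)\ne0$;
\item[] (WF2) $\dim\wco_{\mu}\le\dim\wco_\lambda$ whenever $\Wh_{\mu}(\pi)\ne 0$.
\end{itemize}
For general reductive groups, wavefront sets were determined by Lusztig \cite{L} using character sheaves; see also \cite{GH,T}. In type $A$, the multiplicities in $\Gamma_\lambda$ can also be computed from Kawanaka's formula for $\Gamma_\lambda$ in terms of Green polynomials, together with Ennola duality \cite{K}.

Peng and Wang \cite{PW} showed that for $\UU_n$ the wavefront set is obtained by iterating Bessel and Fourier-Jacobi descents. Their proof rests on the solution of the finite Gan-Gross-Prasad problem in \cite{LW1,LW2,W1}, which in turn uses Reeder's multiplicity formula \cite{R} and the explicit theta correspondence. It also uses a finite field version of a theorem of Gomez and Zhu \cite{GZ}, and the general theorem on wavefront sets in the form given in \cite{T}. The method has since been extended to the other classical groups \cite{W2,LiW}. The purpose of this paper is to prove the theorem of Peng and Wang without any of these results.

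\subsection{Main results}
For $a\in\overline{\mathbb F}_q^\times$ put $[a]=\{a^{(-q)^k}\mid k\ge0\}$. The Lusztig correspondence labels each $\pi\in\Irr(\UU_n)$ by a family of partitions $\CL_\pi([a])$ with $\sum_{[a]}\#[a]\cdot|\CL_\pi([a])|=n$. We follow the convention that the trivial representation of a general linear or unitary group corresponds to a partition with one part.

For $1\le\ell\le n$, the space $\CQ_\ell(\pi)=\Wh_{(\ell,1^{n-\ell})}(\pi)$ is a representation of $\UU_{n-\ell}$. If $\ell_1$ is the largest $\ell$ for which it is nonzero, then $\CQ_{\ell_1}(\pi)$ is the \emph{first descent} of $\pi$. Choose an irreducible constituent of the first descent, and repeat until $\UU_0$ is reached. The resulting sequence $\ell(\pi)=(\ell_1,\ell_2,\dots)$ is the \emph{descent index} of $\pi$.

\begin{theorem}\label{main1}
Let $q$ be odd and $\pi\in\Irr(\UU_n)$. The first descent of $\pi$ is irreducible, so $\ell(\pi)$ involves no choices. Moreover:
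\begin{enumerate}
\item[(i)] $\ell_i=\sum_{[a]}\#[a]\cdot\CL_\pi([a])^t_i$ for all $i$, where $t$ denotes the transpose;
\item[(ii)] $\dim\Wh_{\ell(\pi)}(\pi)=1$;
\item[(iii)] $\Wh_\lambda(\pi)\neq0$ implies $\lambda\le\ell(\pi)$.
\end{enumerate}
In particular $\wco_{\ell(\pi)}$ is the wavefront set of $\pi$.
\end{theorem}

\begin{theorem}\label{main2}
If in addition $q\ge n$, then $\Wh_\lambda(\pi)\ne0$ for all $\lambda\le\ell(\pi)$.
\end{theorem}

For large $q$ these are Theorems 1.1 and 1.2 of \cite{PW}. The bound $q\ge n$ is sharp (Remark \ref{sharp}).

Here is the idea of the proof. We write down an operator $D_\ell$ on symmetric functions and show that $\CQ_\ell=D_\ell$. It suffices to treat $\CQ_1$, which is restriction, and $\CQ_0$, which is the tensor product with the Weil representation. By induction on $n$, the error $\langle(\CQ_\ell-D_\ell)\pi,\sigma\rangle$ depends only on the values of $\pi$ and $\sigma$ at unipotent elements. We may therefore move the eigenvalues $[a]$ so that the predicted multiplicity is zero. The error is then an actual multiplicity, so it is nonnegative. Since $D_\ell$ predicts the correct degrees, these nonnegative errors sum to zero.

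This positivity argument (Section \ref{basic}) is the new ingredient. The branching law that it yields is known in other forms, at least for large $q$ \cite{LW2,W1,LMS}. The plan of combining first descents with a composition law is that of \cite{PW}, as is the deduction of Theorem \ref{main2}. The operators $D_\ell$ are modelled on Zelevinsky's derivatives and the branching rule for $\GL_n(\Fq)$ \cite[\S13]{Z}, and have the shape of Jing's vertex operators \cite{J}. The reduction to $\ell\le1$ by a cuspidal representation follows \cite{GGP,LW1}. The composition law is a case of the root exchange of \cite{GRS}. We prove it for all parities at once by deforming a grading, an idea taken from \cite{GGS}.

Sections \ref{sec2} and \ref{sec3} contain the standard facts that we quote on Deligne-Lusztig characters, GGGRs and Weil representations. The only other quoted result is Gelfand's description of a cuspidal representation on the mirabolic subgroup. Descents are computed in Section \ref{sec4}, the composition law is proved in Section \ref{sec5}, and the two theorems follow in Section \ref{sec6}.

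\section{Deligne-Lusztig characters and symmetric functions}\label{sec2}

\subsection{Classification of irreducible representations}
The group $T_k=\{a\in\overline{\mathbb F}_q^\times\mid a^{(-q)^k}=a\}$ is cyclic of order $q^k-(-1)^k$. These orders are at least $4$ and increase strictly with $k$. Hence a generator $b_k$ of $T_k$ satisfies
\[
\#[b_k]=k,\qquad b_k\ne\pm1.
\]
Up to conjugacy, the maximal tori of $\UU_n$ are the groups $T_\rho=\prod_iT_{\rho_i}$, for $\rho$ a partition of $n$. The eigenvalues of $t=(t_i)\in T_\rho$ are the elements of the orbits $[t_i]$. Duality identifies $T_k$ with its character group, so each $\ba=(a_i)\in T_\rho$ gives a character $\theta_\ba$ of $T_\rho$. Put
\[
\chi_{\rho,\ba}=\varepsilon_{\UU_n}\varepsilon_{T_\rho}R^{\UU_n}_{T_\rho}(\theta_\ba),
\]
where $\varepsilon$ is $-1$ raised to the $\Fq$-rank. Thus $\varepsilon_{\UU_n}=(-1)^{\lfloor n/2\rfloor}$.

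Let $\CR_n$ be the space of class functions on $\UU_n$, and let $\CR=\bigoplus_{n\ge0}\CR_n$ be the orthogonal sum. Let $\Lambda=\bigoplus_n\Lambda_n$ be the complex algebra of symmetric functions, with its usual elements $p_r,h_r,s_\mu$ and the inner product for which the $s_\mu$ are orthonormal \cite[Chapter I]{M}. For each orbit $[a]$ take a copy $\Lambda[a]$ of $\Lambda$, and denote by $f[a]$ the copy of $f$. The orthogonality relations \cite[Theorem 6.8]{DL} and the classification of Lusztig and Srinivasan \cite{LS} read as follows (compare \cite{TV}).

\begin{theorem}[Deligne-Lusztig, Lusztig-Srinivasan]\label{class}
The rule $\chi_{\rho,\ba}\mapsto\prod_ip_{\rho_i/\#[a_i]}[a_i]$ defines an isometry of $\CR$ onto $\bigotimes_{[a]}\Lambda[a]$. It sends an irreducible character $\pi$ to
\[
\pm\prod_{[a]}s_{\mu_\pi[a]}[a],\qquad\text{where }\mu_\pi[a]:=\CL_\pi([a])^t.
\]
\end{theorem}

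The transpose is caused by the sign $\varepsilon_{T_\rho}$. We identify the two spaces, which makes $\CR$ a graded algebra. The Steinberg character of $\UU_n$ is $h_n[1]$, and it vanishes at all unipotent elements other than $1$. For $f\in\CR_n$ put
\[
\ev(f)=f(1)/(|T_1|\cdots|T_n|).
\]
The degree formula \cite[Theorem 7.1]{DL} says that $\ev(\chi_{\rho,\ba})=|T_\rho|^{-1}$. So $\ev:\CR\to\mathbb C$ is an algebra homomorphism.

\subsection{The character formula}\label{charf}
For $t\in T_\rho$ define
\[
\delta_{\rho,t}=\frac1{|T_\rho|}\sum_{\ba\in T_\rho}\theta_\ba(t)^{-1}\chi_{\rho,\ba}=\prod_i\delta_{\rho_i,t_i}.
\]
These functions span $\CR$. The character formula \cite[Theorem 4.2]{DL} is equivalent to the following statement. The function $\delta_{\rho,t}$ is supported on the elements whose semisimple part is conjugate to $t$, and
\begin{equation}\label{green}
\delta_{\rho,t}(tu)=\varepsilon_{\UU_n}\varepsilon_{T_\rho}Q^{C(t)}_{T_\rho}(u)
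\end{equation}
for unipotent $u$ in the centralizer $C(t)$. Here $Q^{C(t)}_{T_\rho}$ is the Green function. We only need to know that it is multiplicative on direct products.

Let $\CU$ be the subalgebra spanned by the $\delta_{\rho,1}$, and $\CU'$ the subalgebra spanned by the $\delta_{\rho,t}$ with all $t_i\ne1$. Let $\phi:\CR\to\Lambda$ be the algebra homomorphism with $\phi(\chi_{\rho,\ba})=p_\rho$. Then $\phi(\delta_{\rho,1})=p_\rho$, and $\ker\phi$ is spanned by the $\delta_{\rho,t}$ with $t\neq1$. Comparing supports, we see that $\CU$ is the space of all unipotently supported class functions, and that
\begin{equation}\label{ker}
\CU^\perp=\ker\phi=\sum_{i\ge0,\ j>0}\CU_i\,\CU'_j .
\end{equation}

Every element of $\UU_n$ is an orthogonal sum $u\oplus x$, where $u$ is unipotent and $x-1$ is invertible. Since $\varepsilon_{\UU_{i+j}}=(-1)^{ij}\varepsilon_{\UU_i}\varepsilon_{\UU_j}$, formula \eqref{green} gives, for $f\in\CU_i$ and $g\in\CU'_j$,
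\begin{equation}\label{prod}
(fg)(u\oplus x)=\begin{cases}(-1)^{ij}f(u)g(x)&\text{if }u\in\UU_i,\ x\in\UU_j,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The operators $D_\ell$}\label{ops}
Let $\partial$ be the algebra automorphism of $\CR$ with $\partial p_r[a]=p_r[a]+1$. It adds a variable equal to $1$ in each $\Lambda[a]$, so by \cite[I.5]{M}
\[
\partial s_\mu[a]=\sum_{\kappa\prec\mu}s_\kappa[a],\qquad\text{where $\kappa\prec\mu$ means }\mu_1\ge\kappa_1\ge\mu_2\ge\kappa_2\ge\cdots.
\]
Write $\partial=\sum_{j\ge0}\partial_j$ with $\partial_j\CR_n\subset\CR_{n-j}$. By Pieri's rule, $\partial_j$ is adjoint to multiplication by the element $\gamma_j\in\CR_j$ defined by
\[
\sum_{j\ge0}\gamma_j=\prod_{[a]}\sum_{r\ge0}h_r[a]=\exp\Big(\sum_{[a],\,r\ge1}\frac{p_r[a]}r\Big)=\exp\Big(\sum_{k\ge1}\frac{|T_k|}{k}\,\delta_{k,1}\Big).
\]
As $\ev(\delta_{k,1})=|T_k|^{-1}$, the last expression shows that
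\begin{equation}\label{gamma}
\gamma_j\in\CU,\qquad\ev(\gamma_j)=1.
\end{equation}
Let $\iota$ be the automorphism of $\CR$ which is $(-1)^n$ on $\CR_n$. For $\ell\ge0$ define
\[
D_\ell=\sum_{j\ge0}\gamma_j\,\iota\,\partial_{j+\ell}:\ \CR_n\to\CR_{n-\ell},\qquad\text{with adjoint}\quad D_\ell^*=\sum_{j\ge0}\gamma_{j+\ell}\,\iota\,\partial_j .
\]
For $\pi\in\Irr(\UU_n)$ and $\sigma\in\Irr(\UU_{n-\ell})$ we obtain
\begin{equation}\label{Dmult}
\langle D_\ell\pi,\sigma\rangle=\langle\iota\partial\pi,\partial\sigma\rangle=\pm\prod_{[a]}\ \sum_{\kappa\prec\mu_\pi[a],\ \kappa\prec\mu_\sigma[a]}(-1)^{\#[a]\cdot|\kappa|}.
\end{equation}

\section{Nilpotent orbits and generalized Whittaker models}\label{sec3}

Fix a nontrivial additive character $\psi$ of $\Fq$, and write $\Tr$ for the trace from $\Fqq$ to $\Fq$. Let $V$ be a Hermitian space of dimension $n$, and $G=\UU(V)$.

\subsection{Generalized Gelfand-Graev representations}
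Given a partition $\lambda$ of $n$, write $V$ as an orthogonal sum of blocks of dimensions $\lambda_i$. In a block of dimension $\ell$ choose a basis $e_{\ell-1},e_{\ell-3},\dots,e_{1-\ell}$ with $(e_i,e_j)\ne0$ exactly when $i+j=0$, and give $e_j$ the weight $j$. Choose a skew-Hermitian $Y$ which, in each block, kills $e_{1-\ell}$ and sends every other $e_j$ to a nonzero multiple of $e_{j-2}$. Then $Y\in\co_\lambda$. The weights define a grading of $\End(V)$. Put
\[
G_{\ge i}=G\cap(1+\End(V)_{\ge i})\quad(i=1,2),\qquad z_Y(u)=\tfrac12\Tr\tr(Y(u-1)),\qquad\psi_Y=\psi\circ z_Y.
\]
On $G_{\ge2}$ the function $\psi_Y$ is Kawanaka's character. It agrees with the character defined by $\log u$ whenever the logarithm makes sense, because $\log u\equiv u-1$ modulo $\End(V)_{\ge4}$.

There is a unique irreducible representation $\eta_\lambda$ of $G_{\ge1}$ on which $G_{\ge2}$ acts by $\psi_Y$, and its dimension is $[G_{\ge1}:G_{\ge2}]^{1/2}$. By definition $\Gamma_\lambda=\Ind_{G_{\ge1}}^G\eta_\lambda$ and $\Wh_\lambda(\pi)=\Hom_{G_{\ge1}}(\eta_\lambda,\pi)$; see \cite{K}. Therefore
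\begin{equation}\label{sum}
\sum_{u\in G_{\ge2}}\pi(u)\overline{\psi_Y(u)}=q^{d(\lambda)}\dim\Wh_\lambda(\pi),\qquad\text{where }q^{d(\lambda)}:=|G_{\ge2}|\dim\eta_\lambda.
\end{equation}
Counting weights, we find
\begin{equation}\label{d}
2d(\lambda)=n^2-\dim\End(V)_0-\dim\End(V)_1=n^2-\sum_{i,j}\min(\lambda_i,\lambda_j).
\end{equation}

\subsection{The Weil representation}\label{weil}
Let $\beta(v,v')=\Tr(c\,(v,v'))$, where $c\in\Fqq^\times$ has trace zero. The Heisenberg group $H(V)$ is $V\times\Fq$, with product $(v,z)(v',z')=(v+v',z+z'+\frac12\beta(v,v'))$. We use two facts from \cite[Theorem 3.3 and Corollary 4.9.2]{Ger}.

(W1) The irreducible representation of $H(V)$ with central character $\psi$ extends to a representation $\omega_V$ of $\UU(V)\ltimes H(V)$ with
\[
\omega_V(g)=(-1)^{n}(-q)^{\dim\ker(g-1)}\qquad(g\in\UU(V)).
\]

(W2) Let $V=(X\oplus X^\vee)\perp W$ with $X,X^\vee$ totally isotropic, and let $P$ be the stabilizer of $X$. Let $\Omega_0\subset\omega_V$ be the space of vectors fixed by $X\times\{0\}$. Then $\omega_V=\bigoplus_{y\in X^\vee}\Omega_y$ with $\Omega_y=(y,0)\Omega_0$. The group $P\ltimes(X^\perp\times\Fq)$ acts on $\Omega_0$ by $\omega_W$, through its quotient $\UU(W)\ltimes H(W)$.

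\subsection{Bessel and Fourier-Jacobi quotients}\label{hook}
Let $\lambda=(\ell,1^m)$. Write $V=V_1\perp W$, where $V_1$ is the first block, and put $N_\ell=G_{\ge1}$. We extend $\eta=\eta_\lambda$ to $\UU(W)\ltimes N_\ell$ as follows.

If $\ell$ is odd, then $\eta=\psi_Y$, and we let $\UU(W)$ act trivially. If $\ell$ is even, let $w(u)$ be the $W$-component of $ue_{-1}$. Then $u\mapsto(w(u),z_Y(u))$ is a homomorphism of $N_\ell$ onto $H(W)$, for a suitable $c$, and $\eta$ is the pullback of $\omega_W$. Two extensions differ by a linear character of $\UU(W)$, and the character in (W1) is nowhere zero. So in both cases the extension is determined by its character on $\UU(W)$.

This makes $\CQ_\ell(\pi)=(\pi\otimes\eta^\vee)^{N_\ell}$ a representation of $\UU(W)=\UU_m$. Let $u_{j+2,j}$ be the coefficient of $e_{j+2}$ in $ue_j$, for $e_j,e_{j+2}\in V_1$. As $Y$ varies, the character $\psi_Y$ of $G_{\ge2}$ runs over all products of nontrivial additive characters of the entries $u_{j+2,j}$ with $j\ge-1$. These are conjugate under the diagonal torus of $\UU(V_1)$, so $\CQ_\ell$ does not depend on $Y$.

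Note that $\CQ_1$ is restriction to $\UU_{n-1}$. We also put $\CQ_0(\pi)=\pi\otimes\omega_V$. Each $\CQ_\ell$ is regarded as a linear operator on $\CR$, equal to zero on $\CR_n$ for $n<\ell$.

\begin{remark}
Other conventions, including those of \cite{PW}, change $\CQ_\ell(\pi)$ by a contragredient or by a character of the determinant. These operations only permute the orbits $[a]$ of each size, so they do not affect Theorems \ref{main1} and \ref{main2}.
\end{remark}

\section{Gan-Gross-Prasad multiplicities and descents}\label{sec4}

\begin{theorem}\label{branch}
For every $\ell\ge0$ we have $\CQ_\ell=D_\ell$.
\end{theorem}

\subsection{The basic cases}\label{basic}
In this subsection $\ell\in\{0,1\}$ and $\Delta=\CQ_\ell-D_\ell$.

\begin{lemma}\label{local}
We have $\Delta\CU\subset\CU$, and $\Delta(fg)=(-1)^j\Delta(f)\,g$ for $f\in\CU$ and $g\in\CU'_j$.
\end{lemma}

\begin{proof}
We check that $\CQ_\ell$ and $D_\ell$ each have both properties. The operators $\CQ_0$ and $\CQ_1$ preserve unipotent support. The product rule follows from \eqref{prod}. For $\CQ_0$, the Weil character at $u\oplus x$ is $(-1)^j$ times the Weil character at $u$. For $\CQ_1$, evaluate at $(u\oplus1)\oplus x$ and use $(-1)^{ij}=(-1)^j(-1)^{(i-1)j}$.

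Next, $\partial\delta_{k,1}=\delta_{k,1}+1$, and $\partial\delta_{k,t}=\delta_{k,t}$ for $t\ne1$. So each $\partial_i$ preserves $\CU$ and commutes with multiplication by $g$. Since $\gamma_i\in\CU$ and $\iota g=(-1)^jg$, the claims for $D_\ell$ follow.
\end{proof}

\begin{lemma}\label{degree}
For every $f\in\CR_n$, the functions $\Delta f$ and $\Delta^*f$ vanish at the identity.
\end{lemma}

\begin{proof}
The homomorphism $\ev\circ\iota\circ\partial$ sends $\chi_{k,a}$ to $(-1)^k|T_k|^{-1}+1=q^k|T_k|^{-1}$. Hence $\ev(\iota\partial f)=q^n\ev(f)$, and \eqref{gamma} gives
\[
\ev(D_0f)=\ev(D_1^*f)=q^n\ev(f),\qquad\ev(D_1f)=(q^n-(-1)^n)\ev(f).
\]
The same equalities hold for $\CQ_0$, $\CQ_1^*$ and $\CQ_1$. Indeed $\omega_V(1)=q^n$, the operator $\CQ_1^*$ is induction from a subgroup of index $q^n|T_{n+1}|$, and $\CQ_1$ preserves the value at $1$. Finally, $\CQ_0$ and $D_0$ are self-adjoint.
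\end{proof}

\begin{proof}[Proof of Theorem \ref{branch} for $\ell\le1$]
We show that $\Delta\CR_n=0$ by induction on $n$. Put $m=n-\ell$. If $m<0$ there is nothing to prove, and if $m=0$ we are done by Lemma \ref{degree}. Let $m\ge1$.

By \eqref{ker}, Lemma \ref{local} and the induction hypothesis, $\Delta$ kills $\CR_n\cap\CU^\perp$ and maps $\CR_n$ into $\CU_m$. Hence there is a sesquilinear form $B$ on $\Lambda_n\times\Lambda_m$ such that
\[
\langle\Delta f,g\rangle=B(\phi f,\phi g)\qquad(f\in\CR_n,\ g\in\CR_m).
\]
The functions $\Delta f$ and $\Delta^*g$ are unipotently supported and vanish at $1$. They are therefore orthogonal to the Steinberg characters, that is,
\begin{equation}\label{st}
B(\,\cdot\,,h_m)=0,\qquad B(h_n,\,\cdot\,)=0.
\end{equation}

Let $\pi\in\Irr(\UU_n)$ and $\sigma\in\Irr(\UU_m)$. Call them \emph{distant} if the numbers of parts of $\mu_\pi[1]$ and $\mu_\sigma[1]$ differ by at least two. In that case the sum at $[1]$ in \eqref{Dmult} is empty. Thus
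\begin{equation}\label{pos}
B(\phi\pi,\phi\sigma)=\langle\CQ_\ell\pi,\sigma\rangle\ge0\qquad\text{if $\pi$ and $\sigma$ are distant.}
\end{equation}

\emph{Step 1: $B(\,\cdot\,,s_\nu)=0$ if $\nu$ has at least three parts.}
The functions $s_\nu[1]$ and $s_\nu[-1]$ have the same image under $\phi$, hence the same value at $1$. After multiplying both by one sign, we get irreducible characters $\sigma_+$ and $\sigma_-$ with $\phi\sigma_+=\phi\sigma_-$. Let $\pi\in\Irr(\UU_n)$. If $\mu_\pi[1]$ has at most one part, then $\pi$ is distant from $\sigma_+$. Otherwise it is distant from $\sigma_-$. In both cases \eqref{pos} gives
\[
\langle\pi,\Delta^*\sigma_+\rangle=B(\phi\pi,\phi\sigma_\pm)\ge0 .
\]
So $\Delta^*\sigma_+$ is a nonnegative combination of irreducible characters. It vanishes at $1$, so it is zero.

\emph{Step 2: $B(s_\mu,\,\cdot\,)=0$ if $\mu$ has at least two parts.}
Let $\pi$ be the irreducible character $\pm s_\mu[1]$. For $1\le k\le m$ put $\sigma_k=p_1[b_k]\,h_{m-k}[-1]$. This is a positive combination of functions $\chi_{\rho,\ba}$, so $\sigma_k(1)>0$. By Theorem \ref{class} it is an irreducible character. It is distant from $\pi$, so
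\[
B(\phi\pi,p_kh_{m-k})\ge0\qquad(1\le k\le m).
\]
By Newton's identity $\sum_{k=1}^mp_kh_{m-k}=mh_m$ and \eqref{st}, these numbers sum to zero. Hence they all vanish.

The $s_\nu$ of Step 1 span the kernel of the specialization of $\Lambda_m$ to two variables $x,y$. So $B(s_\mu,\,\cdot\,)$ factors through this specialization. There, with $h_{-1}=0$,
\[
p_kh_{m-k}-p_{k+1}h_{m-k-1}=x^ky^{m-k}+x^{m-k}y^k\qquad(1\le k\le m).
\]
These polynomials span the symmetric polynomials of degree $m$ in $x,y$, which proves Step 2.

The only remaining Schur function is $s_{(n)}=h_n$, and it is covered by \eqref{st}. Thus $B=0$.
\end{proof}

\subsection{Reduction to the basic cases}
Let $\ell=2k+\epsilon$ with $k\ge1$ and $\epsilon\in\{0,1\}$. The character $\theta_{b_{2k}}$ of the torus $T_{2k}=\mathbb F_{q^{2k}}^\times$ of $\GL_k(\Fqq)$ is faithful. Its Deligne-Lusztig character is therefore, up to sign, an irreducible cuspidal representation $\tau$ \cite[Theorem 8.3]{DL}. Parabolic induction takes $R_T(\theta)$ for a Levi subgroup to $R_T(\theta)$ for the whole group \cite[Proposition 8.2]{DL}. So the parabolic induction of $\tau\otimes f$ is $p_1[b_{2k}]f$ for $f\in\CR$. No sign occurs, because every $\chi_{\rho,\ba}$ has positive degree.

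Let $J$ be the adjoint of this operator. On representations, $J$ takes the multiplicity space of $\tau$ in the Jacquet module. On $\CR$, it is the partial derivative with respect to $p_1[b_{2k}]$. It sends $\gamma_j$ to $\gamma_{j-2k}$ (zero if $j<2k$), and it commutes with $\iota$ and all $\partial_j$. Hence
\[
JD_\epsilon-D_\epsilon J=D_\ell .
\]
The next lemma therefore completes the proof of Theorem \ref{branch}.

\begin{lemma}
For a representation $\pi$ of $\UU_n$ with $n\ge\ell$, we have $J\CQ_\epsilon\pi\cong\CQ_\epsilon J\pi\oplus\CQ_\ell\pi$.
\end{lemma}

\begin{proof}
Keep the notation of Section \ref{hook}. Let $X$ and $X^\vee$ be the spans of the vectors of positive and of negative weight. Let $N$ be the unipotent radical of the stabilizer of $X$ in $G$. Then $N_\ell=Z\ltimes N$, where $Z$ is the unitriangular subgroup of $\GL(X)$.

As a representation of $\GL(X)\times\UU(W)$, the Jacquet module of $\CQ_\epsilon\pi$ is $(\pi\otimes\Omega)^N$, where $\Omega=\bigoplus_{y\in X^\vee}\Omega_y$ is as follows.
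\begin{itemize}
\item If $\epsilon=0$, then $\Omega=\omega_V$, decomposed as in (W2).
\item If $\epsilon=1$, the Jacquet module consists of the vectors fixed by the kernel of the surjection $N\to X$, $u\mapsto ue_0-e_0$. So we take for $\Omega$ the space of functions on $X$, with $N$ acting by translations, $\GL(X)$ naturally and $\UU(W)$ trivially. The line $\Omega_y$ is spanned by $x\mapsto\psi(\Tr(x,y))$.
\end{itemize}
In both cases $\UU(W)N$ preserves each $\Omega_y$, and $\GL(X)$ permutes the $\Omega_y$ with two orbits. The term $y=0$ contributes $\CQ_\epsilon J\pi$ to $J\CQ_\epsilon\pi$.

Represent the other orbit by $y=e_{-1-\epsilon}$. Its stabilizer in $\GL(X)$ is a mirabolic subgroup $M\supset Z$. By Gelfand's theorem \cite{Gel}, every irreducible cuspidal representation of $\GL(X)$ restricts to $M$ as $\Ind_Z^M\psi_Z$, with $\psi_Z$ a nondegenerate character of $Z$. By Frobenius reciprocity, this orbit contributes
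\[
\Hom_M\big(\tau,(\pi\otimes\Omega_y)^N\big)=(\pi\otimes\psi_Z^{-1}\otimes\Omega_y)^{N_\ell}.
\]
It remains to see that $\psi_Z^{-1}\otimes\Omega_y\cong\eta^\vee$ for some choice of $Y$.

If $\epsilon=1$, then $N_\ell$ acts on $\Omega_y$ by a nontrivial character of $u_{2,0}$, and $\UU(W)$ acts trivially. If $\epsilon=0$, then $\UU(W)$ acts on $\Omega_y$ by $\omega_W$, which is self-dual. For $u\in G_{\ge2}$ we have $uy-y\in X$ and
\[
(y,0)^{-1}\,u\,(y,0)=\big(uy-y,\tfrac12\beta(uy,y)\big)\,u.
\]
By (W2), $u$ acts on $\Omega_y$ by the scalar $\psi(\frac12\beta(uy,y))$, a nontrivial character of $u_{1,-1}$. In both cases $\psi_Z^{-1}$ supplies nontrivial characters of the entries $u_{j+2,j}$ with $j>0$. The claim now follows from Section \ref{hook}.
\end{proof}

\subsection{Calculation of descents}
For an irreducible $\pi$, define a partition $\lambda(\pi)$ by
\[
\lambda(\pi)_i=\sum_{[a]}\#[a]\cdot\mu_\pi[a]_i .
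\]
Let $\pi^-$ be the irreducible representation obtained by deleting the first part of every $\mu_\pi[a]$. Then $\lambda(\pi^-)=(\lambda(\pi)_2,\lambda(\pi)_3,\dots)$.

\begin{corollary}\label{desc}
Let $\pi\in\Irr(\UU_n)$ with $n\ge1$.
\begin{enumerate}
\item[(i)] If $\sigma$ is an irreducible constituent of $\CQ_\ell\pi$, then $\lambda(\sigma)_i\ge\lambda(\pi)_{i+1}$ for all $i$.
\item[(ii)] We have $\CQ_\ell\pi=0$ for $\ell>\lambda(\pi)_1$, and $\CQ_\ell\pi=\pi^-$ for $\ell=\lambda(\pi)_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $\sigma$ occurs in $\CQ_\ell\pi$. By Theorem \ref{branch} and \eqref{Dmult}, for each $[a]$ there is a $\kappa$ with
\[
\mu_\sigma[a]_i\ge\kappa_i\ge\mu_\pi[a]_{i+1}\qquad\text{for all }i.
\]
This gives (i). Summing over $i$ gives $n-\ell\ge n-\lambda(\pi)_1$, with equality only if $\sigma=\pi^-$. For $\sigma=\pi^-$, each sum in \eqref{Dmult} has the single term $\kappa=\mu_\sigma[a]$. So the multiplicity of $\pi^-$ is $1$.
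\end{proof}

\section{Exchanging roots}\label{sec5}

\begin{lemma}\label{ex}
Let $\lambda$ be a partition of $n\ge1$, and put $\ell=\lambda_1$ and $\lambda'=(\lambda_2,\lambda_3,\dots)$. For every representation $\pi$ of $\UU_n$,
\[
\dim\Wh_\lambda(\pi)=\dim\Wh_{\lambda'}(\CQ_\ell\pi).
\]
\end{lemma}

\begin{proof}
Write $V=V_1\perp W$ and $Y=Y_1+Y_2$, where $V_1$ is the first block, and let $m=\dim W$. The gradings of $V_1$ and $W$ make $\End(V)$ bigraded, with $Y_1$ in bidegree $(-2,0)$ and $Y_2$ in bidegree $(0,-2)$. Call the elements of $\Hom(V_1,W)\oplus\Hom(W,V_1)$ \emph{off-diagonal}. Their bidegrees $(i,j)$ satisfy $|i|,|j|\le\ell-1$.

For real $0<r\le1$, let $\fa_r$ (resp.\ $\fc_r$) be spanned by $\End(V_1)_{\ge2}$, $\End(W)_{\ge2}$ and the off-diagonal elements with $i+rj\ge1$ (resp.\ $i+rj>1$). A homogeneous element of $\End(V_1)$ or $\End(W)$ with $i+rj>0$ has weight at least $i+rj$. It follows that
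\begin{equation}\label{alg}
\fa_r\fa_r\subset\fc_r,\qquad\tr(Y\fa_r\fc_r)=\tr(Y\fc_r\fa_r)=0 .
\end{equation}
Thus $\fa_r$ and $\fc_r$ are nilpotent algebras, stable under adjoints. Put $A_r=G\cap(1+\fa_r)$ and $C_r=G\cap(1+\fc_r)$. By \eqref{alg}, $\psi_Y$ is a character of $C_r$. We claim that
\[
S_r=\sum_{u\in C_r}\pi(u)\overline{\psi_Y(u)}
\]
does not depend on $r$.

Let $\fs_r$ be the space of skew-Hermitian off-diagonal elements with $i+rj=1$. Taking the class of $u-1$ modulo $\fc_r$ defines a homomorphism $A_r\to\fs_r$ with kernel $C_r$. It is surjective, by the Cayley transform. If $a,u\in A_r$ have images $x,y\in\fs_r$, then \eqref{alg} gives
\begin{equation}\label{conj}
\psi_Y(aua^{-1})=\psi_Y(u)\,\psi\big(\tr([Y,x]y)\big).
\end{equation}

The alternating form $\tr([Y,x]y)$ on $\fs_r$ is nondegenerate. To check this we extend scalars to $\Fqq$, which removes the skew-Hermitian condition. Given $x\ne0$, let $x_0$ be its nonzero component of bidegree $(i,j)$ with $i$ minimal. The component of $[Y,x]$ in bidegree $(i-2,j)$ is $[Y_1,x_0]$. It is nonzero, because $i=1-rj$ exceeds the lowest weight $1-\ell$. It therefore pairs nontrivially with some off-diagonal $y$ of bidegree $(2-i,-j)$, and $(2-i)-rj=1$ as required.

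Conjugation by $A_r$ preserves $\pi$ and each coset of $C_r$ in $A_r$. By \eqref{conj} and nondegeneracy, the sum of $\pi\overline{\psi_Y}$ over any nontrivial coset is zero. For $r'$ close to $r$ we have $C_r\subset C_{r'}\subset A_r$, so $S_{r'}=S_r$. Hence $S_r$ is locally constant on $(0,1]$, which proves the claim.

Since $C_1=G_{\ge2}$, formula \eqref{sum} gives $S_1=q^{d(\lambda)}\dim\Wh_\lambda(\pi)$.

Now let $r$ be small, so that $i+rj>1$ means that either $i\ge2$, or $i=1$ and $j>0$. Let $G'_{\ge2}\subset N_\ell$ and $\eta$ be attached to $(\ell,1^m)$ and $Y_1$. Let $G''_{\ge2}\subset\UU(W)$ be attached to $\lambda'$. Then $C_r=G''_{\ge2}\ltimes K$ with $G'_{\ge2}\subset K\subset N_\ell$. The $\psi_Y$-eigenspace of $G'_{\ge2}$ in $\pi$ is $\eta\otimes\CQ_\ell\pi$. So the $\psi_Y$-eigenspace of $K$ in $\pi$ is $\eta_0\otimes\CQ_\ell\pi$, where $\eta_0$ is the $\psi_Y$-eigenspace of $K$ in $\eta$.

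If $\ell$ is odd, then $K=G'_{\ge2}$ and $\eta_0=\eta$. If $\ell$ is even, then $K$ is the preimage of $W_{>0}\times\Fq\subset H(W)$, and $\eta_0$ is the space $\Omega_0$ of (W2) for the isotropic subspace $W_{>0}$ of $W$. The group $G''_{\ge2}$ stabilizes $W_{>0}$ and acts trivially on $W_{\ge0}/W_{>0}$. So in both cases it acts trivially on $\eta_0$, and
\[
|K|\dim\eta_0=|G'_{\ge2}|\dim\eta=q^{d(\ell,1^m)}.
\]
Applying \eqref{sum} to $\CQ_\ell\pi$, we obtain
\[
S_r=q^{d(\ell,1^m)+d(\lambda')}\dim\Wh_{\lambda'}(\CQ_\ell\pi).
\]
Finally, $d(\lambda)=d(\ell,1^m)+d(\lambda')$ by \eqref{d}.
\end{proof}

\section{Proof of main results}\label{sec6}

\begin{proof}[Proof of Theorem \ref{main1}]
By Corollary \ref{desc}(ii), $\ell_1=\lambda(\pi)_1$ and the first descent is the irreducible representation $\pi^-$. Iterating gives $\ell(\pi)=\lambda(\pi)$, which is (i).

We prove (ii) and (iii) by induction on $n$, the case $n=0$ being trivial. By Lemma \ref{ex},
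\[
\dim\Wh_{\lambda(\pi)}(\pi)=\dim\Wh_{\lambda(\pi^-)}(\pi^-)=1.
\]
Suppose that $\Wh_\lambda(\pi)\neq0$. By Lemma \ref{ex}, $\Wh_{\lambda'}(\sigma)\ne0$ for some irreducible constituent $\sigma$ of $\CQ_{\lambda_1}\pi$. By induction $\lambda'\le\lambda(\sigma)$. Together with Corollary \ref{desc}(i), this gives
\[
\sum_{i>k}\lambda_i\ \ge\ \sum_{i\ge k}\lambda(\sigma)_i\ \ge\ \sum_{i>k}\lambda(\pi)_i\qquad(k\ge1).
\]
So $\lambda\le\lambda(\pi)$, and $\wco_\lambda$ lies in the closure of $\wco_{\ell(\pi)}$. Hence $\wco_{\ell(\pi)}$ is the unique orbit satisfying (WF1) and (WF2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We use induction on $n$, as in \cite{PW}. There are $q+1>n$ orbits of size one, so $\mu_\pi[b]$ is empty for one of them. Define $\sigma\in\Irr(\UU_{n-\lambda_1})$ by $\mu_\sigma[b]=(\ell_1-\lambda_1)$ and $\mu_\sigma[a]=\mu_{\pi^-}[a]$ for $[a]\ne[b]$. Each sum in \eqref{Dmult} then has exactly one term, so $\sigma$ occurs in $\CQ_{\lambda_1}\pi$. Moreover
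\[
\ell(\sigma)=(\ell_1+\ell_2-\lambda_1,\ell_3,\ell_4,\dots)\ge\lambda'.
\]
By induction $\Wh_{\lambda'}(\sigma)\ne0$, and Lemma \ref{ex} gives $\Wh_\lambda(\pi)\ne0$.
\end{proof}

\begin{remark}\label{sharp}
Let $n>q$. Choose $\pi$ such that $\mu_\pi[a]$ has exactly one part for each of the $q+1$ orbits of size one, and is empty otherwise. Then $\ell(\pi)=(n)$. For each character $\sigma=p_1[b]$ of $\UU_1$, the factor at $[b]$ in \eqref{Dmult} is $1-1=0$. So $\Wh_{(n-1,1)}(\pi)=0$, and the hypothesis $q\ge n$ of Theorem \ref{main2} cannot be weakened.
\end{remark}

\end{document}
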